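# Riesz products and the distribution of vector-valued Rademacher series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Dilworth–Montgomery-Smith two-sided tail estimate for Rademacher series in a Banach space. Both directions come from one elementary inequality for Riesz products. The proof does not use Talagrand's concentration inequality, the scalar case of the theorem, or the Khintchine and Kahane inequalities. It also improves the original constants.

## 1. The theorem and earlier proofs

Let $(\varepsilon_n)$ be independent uniform signs, and let $X=\sum\varepsilon_nx_n$ converge almost surely in a real Banach space. Complex spaces are treated in Section 3. For $a\in\ell_2$ and $t>0$, put
$$K_{1,2}(a,t)=\inf\{\|b\|_1+t\|b'\|_2:\ a=b+b'\}.$$
Write
$$S=\|X\|,\qquad M=\mathbb ES,\qquad K(t)=\sup_{\|x^*\|\le1}K_{1,2}\big((x^*(x_n)),t\big).$$
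Dilworth and Montgomery-Smith [3] proved that, for all $t>0$ and an absolute constant $c>0$,
$$\mathbb P\big(S>2M+6K(t)\big)\le4e^{-t^2/8},\tag{1}$$
$$\mathbb P\big(S>\tfrac12M+cK(t)\big)\ge ce^{-t^2/c}.\tag{2}$$
We assume throughout that some $x_n$ is nonzero, as the strict inequality in (2) requires. Then $K(t)>0$. We prove the following.

**Theorem.** *The quantities $M$ and $K(t)$ are finite, and*
$$\mathbb P\big(S>2M+rK(t)\big)\le e^{-(r^2-1)t^2/2}\qquad(t>0,\ r\ge1),\tag{3}$$
$$\mathbb P\big(S\ge\tfrac34\max\{M,K(t)\}\big)\ge2^{-16}e^{-2t^2}\qquad(t\ge1).\tag{4}$$

Taking $r=6$ in (3) gives (1), with the smaller bound $e^{-35t^2/2}$. Inequality (4) gives (2) with $c=2^{-19}$, because $\frac12M+cK(t)<\frac34\max\{M,K(t)\}$. For $t<1$, apply (4) at $t=1$ and use $K(t)\le K(1)$ and $e^2<8$.

### Earlier proofs

The proof of (1) in [3] embeds the space in $\ell_\infty$, splits the coefficients there, and applies Talagrand's deviation inequality [12]. The proof of (2) combines Montgomery-Smith's scalar theorem [10], Kahane's moment inequality and the Paley–Zygmund inequality.

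Hitczenko and Kwapień [4] simplified the scalar estimates. Latała [6] extended the vector-valued estimates to variables with log-concave tails, using concentration for the product exponential measure. Strzelecka, Strzelecki and Tkocz [11] derived the moment form of the upper bound, with coefficient $1$ on $M$, from a convex infimum convolution inequality of the kind introduced by Maurey [9]. Augeri [2] proved a related exponential integrability bound by transportation.

The shortest earlier route that I know gets (1) from the duality formula (5) below and Talagrand's convex hull inequality [12]. This removes the embedding in $\ell_\infty$. It still needs Talagrand's theorem for (1), and the scalar lower bound and a moment comparison for (2).

### What is new

The contribution is the proof. It applies the Riesz product inequality (6) twice.

- **At a random point.** Conditioned on an event, the signs split into a martingale part and a drift. Inequality (6) bounds the martingale part by $2M$, and the drift is small because the event is not too unlikely. This gives (3) without a concentration theorem, a coupling, or a splitting of the coefficients.
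- **At an extremal point.** One application of Hölder's inequality gives (4), treating $M$ and $K(t)$ together. There is no reduction to scalar sums and no rearrangement or blocking of coefficients.

The individual devices are classical. Bounding a drift by entropy is the first step of Marton's method [8]; see [7] for the Gaussian analogue, which goes back to Föllmer. The domination of bounded multiplicative systems, such as martingale differences, by random signs appears in Jakubowski and Kwapień [5]. Testing against Riesz products goes back to Sidon, and Astashkin [1] used block Riesz products in connection with $K_{1,2}$. The Hölder step is a weighted Paley–Zygmund argument. I have not found the combination below in the literature. No result from these papers is assumed.

## 2. Proof for finite sums

Let $X=\sum_{n=1}^N\varepsilon_nx_n$. Write $Q=[-1,1]^N$, let $|\cdot|$ be the Euclidean norm, and put
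$$f(u)=\Big\|\sum_{n=1}^N u_nx_n\Big\|,\qquad\text{so that }S=f(\varepsilon).$$

### Two observations

By the definition of $K_{1,2}$, the inequality $\langle a,u\rangle\le K_{1,2}(a,t)$ holds for all $a\in\mathbb R^N$ exactly when $u\in Q$ and $|u|\le t$. These $u$ therefore form the dual unit ball of the norm $K_{1,2}(\cdot,t)$, and $K_{1,2}(a,t)$ is the maximum of $\langle a,u\rangle$ over them. Taking $a=(x^*(x_n))$ and exchanging suprema gives
$$K(t)=\max\{f(u):\ u\in Q,\ |u|\le t\}.\tag{5}$$

For $u\in Q$, the Riesz product $R_u=\prod_n(1+u_n\varepsilon_n)$ is nonnegative. By independence,
$$\mathbb ER_u=1,\qquad \mathbb E[\varepsilon_nR_u]=u_n,\qquad \mathbb ER_u^2=\prod_n(1+u_n^2)\le e^{|u|^2}.$$
Thus $\sum u_nx_n=\mathbb E[XR_u]$, and the triangle inequality gives
$$f(u)\le\mathbb E[SR_u]\qquad(u\in Q).\tag{6}$$

### The upper bound

Let $A\subset\{-1,1\}^N$ be the set where $f>2M+rK(t)$, and let $p=2^{-N}\#A$. We may assume $p>0$. Let $\eta$ be uniform on $A$ and independent of $\varepsilon$. Write
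$$\eta=2d+m,\qquad\text{where } m_n=\mathbb E[\eta_n\mid\eta_1,\dots,\eta_{n-1}].$$
Both $m$ and $d=(\eta-m)/2$ take values in $Q$.

*The martingale part.* For fixed $\varepsilon$, the factor $1+d_n\varepsilon_n$ has conditional mean $1$ given $\eta_1,\dots,\eta_{n-1}$. Hence $\mathbb E_\eta R_d=1$. Averaging (6) at $u=d$ gives
$$\mathbb Ef(d)\le\mathbb E_\varepsilon\big[S\,\mathbb E_\eta R_d\big]=M.\tag{7}$$

*The drift.* Given the past, $\eta_n=\pm1$ with probability $(1\pm m_n)/2$. Along each point of $A$, these conditional probabilities multiply to $1/\#A$. That is,
$$\prod_n(1+m_n\eta_n)=1/p.$$
The conditional mean of $\log(1+m_n\eta_n)$ given the past is $h(m_n)$, where
$$h(s)=\tfrac{1+s}2\log(1+s)+\tfrac{1-s}2\log(1-s)\qquad(0\log0=0).$$
We have $h(s)\ge s^2/2$, since $h(0)=h'(0)=0$ and $h''(s)=1/(1-s^2)\ge1$. Taking logarithms and expectations therefore gives
$$\mathbb E|m|^2\le2\sum_n\mathbb Eh(m_n)=2\log(1/p).\tag{8}$$

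*Conclusion.* Applying (5) to $u=m/\sqrt{1+|m|^2/t^2}$ gives $f(m)\le K(t)\sqrt{1+|m|^2/t^2}$. By (7), (8) and the concavity of the square root,
$$2M+rK(t)<\mathbb Ef(\eta)\le2\,\mathbb Ef(d)+\mathbb Ef(m)\le2M+K(t)\sqrt{1+\frac{2\log(1/p)}{t^2}}.$$
Solving for $p$ gives (3).

### The lower bound

Let $t\ge1$ and $L=\max\{M,K(t)\}$. By (3), $\mathbb P(S/L>2+r)\le e^{-(r^2-1)/2}$ for $r\ge1$. Hence
$$\mathbb E(S/L-2)_+^4\le1+\int_1^\infty4r^3e^{-(r^2-1)/2}\,dr=13<2^4,$$
and so
$$\|S\|_4\le4L.\tag{9}$$

There is a $u\in Q$ with $|u|\le t$ and $\mathbb E[SR_u]\ge L$. If $L=M$, take $u=0$. Otherwise take a maximizer in (5) and use (6).

Let $B=\{S\ge\frac34L\}$. Since $\mathbb ER_u=1$, Hölder's inequality gives
$$\tfrac14L\le\mathbb E[SR_u\mathbf 1_B]\le\|S\|_4\,\|R_u\|_2\,\mathbb P(B)^{1/4}\le4L\,e^{t^2/2}\,\mathbb P(B)^{1/4}.$$
This is (4). ∎

## 3. Infinite series and complex scalars

Let $S_N$, $M_N$ and $K_N$ refer to the $N$-th partial sum.

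Since $S_N\to S$ almost surely, $\sup_NS_N$ is almost surely finite. Inequality (4) at $t=1$ then forces $\max\{M_N,K_N(1)\}$ to be bounded in $N$. By (9), the sequence $(S_N)$ is bounded in $L_4$. Hence $M_N\to M<\infty$.

By (5),
$$K_N(1)=\sup_{\|x^*\|\le1}\Big(\sum_{n\le N}x^*(x_n)^2\Big)^{1/2}.$$
The sequences $a=(x^*(x_n))$ with $\|x^*\|\le1$ are therefore bounded in $\ell_2$, and $K(t)<\infty$. Their truncations $a^N$ satisfy
$$0\le K_{1,2}(a,t)-K_{1,2}(a^N,t)\le t\|a-a^N\|_2\longrightarrow0.$$
Thus $K_N(t)\le K(t)$ and $\liminf K_N(t)\ge K_{1,2}(a,t)$ for each such $a$, so $K_N(t)\to K(t)$.

The event in (3) is defined by a strict inequality, so (3) passes to the limit by Fatou's lemma. The same argument applies to the complement of the event in (4). This proves the Theorem. ∎

For a complex space, let $K_{\mathbb C}$ be defined using complex functionals, and $K_{\mathbb R}$ using the underlying real space. Taking real and imaginary parts gives $K_{\mathbb R}\le K_{\mathbb C}\le2K_{\mathbb R}$. The Theorem for the underlying real space therefore gives (1) and (2) for $K_{\mathbb C}$, again with $c=2^{-19}$.

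## 4. A refinement

This section is not needed for (1) or (2). Changing one normalization replaces $2M$ by $M$:
$$\mathbb P\big(S>M+rK(t)\big)\le e^{-(r^2-1)t^2/4}\qquad(t>0,\ r\ge1).\tag{10}$$

For a finite sum, let $\eta$ be uniform on the event in (10), and define $p$ and $m$ as before. Write $\eta=d+v$, where now
$$d_n=\frac{\eta_n-m_n}{1+|m_n|}.$$
The $d_n$ are still martingale differences bounded by $1$, so (7) holds. Given the past, $v_n$ equals $2m_n/(1+|m_n|)$ with probability $(1+|m_n|)/2$, and equals $0$ otherwise. Hence $v\in Q$, and (8) gives
$$\mathbb E|v|^2\le2\,\mathbb E|m|^2\le4\log(1/p).$$
As in Section 2,
$$M+rK(t)<\mathbb Ef(d)+\mathbb Ef(v)\le M+K(t)\sqrt{1+\frac{4\log(1/p)}{t^2}}.$$
This proves (10) for finite sums, and Section 3 extends it to series.

## References

1. S. V. Astashkin, *Selection of subsystems of random variables equivalent in distribution to the Rademacher system*, arXiv:math/0008053.
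2. F. Augeri, *A transportation approach to the mean-field approximation*, arXiv:1903.08021.
3. S. J. Dilworth and S. J. Montgomery-Smith, *The distribution of vector-valued Rademacher series*, Ann. Probab. 21 (1993), 2046–2052.
4. P. Hitczenko and S. Kwapień, *On the Rademacher series*, in Probability in Banach Spaces 9, Birkhäuser, 1994, 31–36.
5. J. Jakubowski and S. Kwapień, *On multiplicative systems of functions*, Bull. Acad. Polon. Sci. Sér. Sci. Math. 27 (1979), 689–694.
6. R. Latała, *Tail and moment estimates for sums of independent random vectors with logarithmically concave tails*, Studia Math. 118 (1996), 301–304.
7. J. Lehec, *Representation formula for the entropy and functional inequalities*, Ann. Inst. H. Poincaré Probab. Statist. 49 (2013), 885–899.
8. K. Marton, *A measure concentration inequality for contracting Markov chains*, Geom. Funct. Anal. 6 (1996), 556–571.
9. B. Maurey, *Some deviation inequalities*, Geom. Funct. Anal. 1 (1991), 188–197.
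10. S. J. Montgomery-Smith, *The distribution of Rademacher sums*, Proc. Amer. Math. Soc. 109 (1990), 517–522.
11. M. Strzelecka, M. Strzelecki and T. Tkocz, *On the convex infimum convolution inequality with optimal cost function*, arXiv:1702.07321.
12. M. Talagrand, *An isoperimetric theorem on the cube and the Kintchine–Kahane inequalities*, Proc. Amer. Math. Soc. 104 (1988), 905–909.
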